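\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\newcommand\F{{\mathbf F}}
\newcommand\Z{{\mathbf Z}}
\newcommand\BS{{\mathbf S}}
\newcommand\CS{{\mathcal S}}
\newcommand\CK{{\mathcal K}}
\newcommand\CW{{\mathcal W}}
\newcommand\CF{{\mathcal F}}
\newcommand\CR{{\mathcal R}}
\newcommand\CE{{\mathcal E}}
\newcommand\CD{{\mathcal D}}
\newcommand\eps{\varepsilon}
\newcommand\al{\alpha}
\newcommand\Rec{\operatorname{Rec}}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\dist{\operatorname{dist}}
\newcommand\un{\operatorname{uniform}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

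\begin{document}

\title{Rank of Syndrome Matrices of Shallow Random Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ability of a stabilizer code to correct a set of erasures is governed by the rank of a binary matrix. Gullans, Krastanov, Huse, Jiang and Flammia conjectured that on a lattice of $N$ qubits in dimension at least two, a random Clifford encoder of depth $O(\log N)$ behaves like a uniformly random encoder even at the capacity of the erasure channel, and that depth $\sqrt N$ is needed in dimension one.

We prove these predictions for brickwork circuits of uniformly random two-qubit Clifford gates. In dimension at least two and at depth $C\log N$, the rank of the syndrome matrix is within $O(N^{-c})$ in total variation of the rank of a uniform matrix, for every number of erasures. In particular the failure probability at capacity tends to $0.38968\dots$. In dimension one the same limit holds at depths much larger than $\sqrt N$, and no choice of Clifford gates works at depth $o(\sqrt N)$.

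The method also shows that in dimension at least two these circuits satisfy the random coding bound for independent Pauli noise, so that they attain the hashing bound together with its Gaussian second order term.
\end{abstract}

\maketitle

\section{Introduction}
Which random matrices over a finite field have the rank distribution of a uniform matrix? When the entries are independent, mild assumptions are enough (see for instance \cite{KK,KN,M,W}). Quantum error correction leads to a model of a quite different kind, in which the matrix is sparse, its support follows the geometry of a lattice, and its entries are strongly dependent. One encodes $k$ qubits into $N$ by a shallow circuit of random nearest neighbor Clifford gates, erases $m$ random qubits, and forms the matrix which sends an error on the erased qubits to its syndrome. This matrix is square when $2m=N-k$, which corresponds to the capacity of the erasure channel \cite{BDS}.

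The model was studied by Gullans, Krastanov, Huse, Jiang and Flammia \cite{G}. For deep circuits they found that the syndrome matrix behaves like a uniform one, which gives failure probability $0.38968\dots$ at capacity. On the basis of simulations and an Imry--Ma argument they conjectured that depth $O(\log N)$ already gives this critical behavior in every dimension $D\ge 2$, while $D=1$ requires depth of order $\sqrt N$. The plane is the marginal case of their argument; see \cite[Table I]{G}.

The rigorous results that we know of for shallow lattice circuits keep the rate away from capacity. Liu, Du, Liu and Ma \cite{LDLM}, and independently Kroll and Helsen \cite{KH}, showed that one-dimensional brickwork circuits of logarithmic depth correct erasures of probability $\rho$ at rates below $1-\log_2(1+3\rho)$. In \cite{LDLM} every fixed rate below the capacity $1-2\rho$ is reached by two layers of large random blocks, at depth $\omega(\log N)$. For circuits without geometric constraints see \cite{AGHS,BF}. Very recently, brickwork circuits of logarithmic depth were shown to be approximate $2$-designs on the line \cite{Des1} and on the square lattice \cite{Des2}. That property cannot by itself decide the conjecture, since it does not distinguish $D=1$ from $D=2$.

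In this paper we prove the conjectured depths for brickwork circuits of uniformly random Clifford gates. We show that (1) for $D\ge2$, logarithmic depth gives the whole rank distribution of the uniform model with a polynomial error (Theorem \ref{thm:main}); (2) for $D=1$ the transition takes place at depth of order $\sqrt N$, and neither order can be lowered (Theorem \ref{thm:one} and Theorem \ref{thm:lower}); (3) for $D\ge 2$, logarithmic depth also gives the random coding bound for Pauli noise (Theorem \ref{thm:coding}). We do not determine the finer scaling functions of $d-A\log N$ and of $d/\sqrt N$ that are proposed in \cite{G} for the depth $d$, and we do not treat other gate distributions. The precise statements follow.

\subsection{Circuits in dimension at least two}
Let $L\ge4$ be even, let $\Lambda=(\Z/L\Z)^D$ with its nearest neighbor edges, and let $N=L^D$. Pauli operators up to phase form the space $V=(\F_2^2)^\Lambda$ with its standard symplectic form. We write $X_x,Z_x$ for the basis at the site $x$, and $V_B$ for the subspace of vectors supported in $B\subset\Lambda$. A Clifford gate on an edge acts on the two sites of the edge by an element of $\Sp_4(\F_2)$.

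The edges $\{x,x+e_i\}$ split into $2D$ perfect matchings according to $i$ and the parity of $x_i$. A \emph{brickwork circuit} of depth $d$ is a product $U=U_d\cdots U_1$ in which the layers $U_t$ run through these matchings in a fixed cyclic order, with one gate on each edge of the matching. In the \emph{random} brickwork circuit the gates are independent and uniform in $\Sp_4(\F_2)$.

The logical qubits enter at a set $K\subset \Lambda$ of $k$ sites, which should be evenly spread. Let $\partial S$ be the set of edges with exactly one endpoint in $S$. We assume the following throughout.

\begin{condition}\label{cond:K} For a constant $0<\al<1/2$,
\begin{itemize}
\item $\al N\le k\le(1-\al)N$;
\item $\big||K\cap S|-k|S|/N\big|\le|\partial S|/\al$ for every $S\subset\Lambda$.
\end{itemize}
\end{condition}

Such a set exists for every $k$ in this range. Follow a Hamiltonian path of $\Lambda$, and let $K$ contain exactly $\lfloor jk/N\rfloor$ of its first $j$ sites for each $j$. For $k=N/2$ this is the checkerboard arrangement.

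Put $n=N-k$, let $\CS_0$ be the span of the $Z_x$ with $x\notin K$, and let $\CS=U\CS_0$ be the stabilizer of the code. For $E\subset\Lambda$, the \emph{syndrome matrix} $M(E)$ is the $n\times2|E|$ matrix whose rows are the restrictions to $E$ of the vectors $UZ_x$, $x\notin K$. Write $Q(M)$ for the number of columns of $M$ minus its rank, so that
$$Q(M(E))=\dim(\CS^\perp\cap V_E).$$
Erasing $E$ amounts to applying a uniform error from $V_E$. Given the syndrome, the error is uniform on a coset of $\CS^\perp\cap V_E$, and the decoder has to guess it modulo $\CS$. So the optimal probability of recovery is
$$\Rec(E)=\frac{|\CS\cap V_E|}{|\CS^\perp\cap V_E|}.$$
This is the reciprocal of the size of the image of $\CS^\perp\cap V_E$ in $\CS^\perp/\CS$, and therefore it is non-increasing in $E$.

Let $E_m$ be a uniformly random set of $m$ sites, independent of $U$, and let $M_{\un,n,2m}$ be a uniform $n\times2m$ matrix over $\F_2$. It is classical (see \cite{FG}) that if $2m-n=\delta$ is fixed and $j\ge\max(0,\delta)$, then
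$$\lim_{n\to\infty}\P(Q(M_{\un,n,2m})=j)=2^{-j(j-\delta)}\frac{\prod_{i>j}(1-2^{-i})}{\prod_{i=1}^{j-\delta}(1-2^{-i})}.$$
Let $Q_\infty$ have this law for $\delta=0$. Our main result holds for a typical \emph{fixed} circuit, the only remaining randomness being that of the erasures.

\begin{theorem}[rank distribution at logarithmic depth]\label{thm:main}
Let $D\ge2$. There are constants $C,c>0$ depending on $D$ and $\al$ such that if $d\ge C\log N$, then with probability at least $1-CN^{-c}$ the random brickwork circuit $U$ satisfies
$$\|Q(M(E_m))-Q(M_{\un,n,2m})\|_{TV}\le CN^{-c}\quad\text{for all }0\le m\le N.$$
\end{theorem}

\begin{corollary}\label{cor:rec}
For the same circuits and all $m$,
$$\E_{E_m}\Rec(E_m)=\E\,2^{-Q(M_{\un,n,2m})}+O(N^{-c}).$$
In particular, when $2m=n$ the failure probability tends to $1-\E\,2^{-Q_\infty}=0.38968\dots$, and it tends to $0$ whenever $n-2m\to\infty$.
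\end{corollary}

Thus a bounded number of spare checks is enough for any fixed positive failure probability.

\subsection{Circuits in dimension one, and lower bounds on the depth}
On a cycle, the number of erasures in a long interval fluctuates by about $\sqrt N$, while only $O(d)$ checks reach across its ends. This turns out to be the only additional obstruction.

\begin{theorem}[rank distribution in dimension one]\label{thm:one}
Let $D=1$. For every depth $d$, the conclusions of Theorem \ref{thm:main} and the estimate of Corollary \ref{cor:rec} hold with $N^{-c}$ replaced by $N^{-c}+e^{-cd^2/N}$.
\end{theorem}

\begin{theorem}[optimality of the depths]\label{thm:lower}
Fix $z\ge0$ and let $m\ge n/2-z\sqrt N$. Then $\E\Rec(E_m)\to0$ as $N\to\infty$ in each of the following cases.
\begin{enumerate}
\item $D\ge1$, and $U$ is the random brickwork circuit of depth $d\le\frac12\log_5N$.
\item $D=1$, and $U$ is any brickwork circuit of depth $d=o(\sqrt N)$.
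\end{enumerate}
\end{theorem}

\subsection{Random coding bounds}
Let $\mu$ be a probability distribution on $\F_2^2$, and let $e\in V$ have independent coordinates of law $\mu$. Write $\mu(e)=\prod_x\mu(e_x)$. Consider the decoder which returns a most likely error with the observed syndrome. For a uniformly random stabilizer code, a union bound shows that it fails with probability at most $\E\min(1,2^{-n}/\mu(e))$. Shallow circuits do almost as well.

\begin{theorem}[random coding bounds at logarithmic depth]\label{thm:coding}
Let $D\ge2$. There are constants $C,c>0$ depending on $D$, $\al$ and, in the second part, $\mu$, such that for $d\ge C\log N$ the following hold on average over $U$.
\begin{enumerate}
\item For every $m$ we have $1-\E\Rec(E_m)\le2^{2m-n-1}+Ce^{-cd}$.
\item Under the Pauli noise $\mu$, the decoder above fails with probability at most
$$\E\min\big(1,2^{-n}/\mu(e)\big)+Ce^{-cd}.$$
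\end{enumerate}
\end{theorem}

Let $H$ and $\sigma^2$ be the mean and variance of $-\log_2\mu(e_x)$, and suppose that $0<H<1$ and $\sigma>0$. If $k=N(1-H)-z\sigma\sqrt N+O(1)$, then by the central limit theorem the second bound tends to $1-\Phi(z)$, where $\Phi$ is the standard normal distribution function.

\subsection{Organization of the paper}
Section \ref{section:first} computes the expected size of the kernel for a typical fixed noise pattern, and deduces Theorem \ref{thm:coding}. It starts from the standard description of averaged circuits by domain walls \cite{DHB,NVH}. As Dalzell, Hunter-Jones and Brand\~ao \cite{DHB} did in dimension one, and as in \cite{KH}, we separate the walls that survive from those that do not. The main difficulty is that in higher dimensions the surviving walls are too numerous for a direct Peierls estimate. Lemma \ref{lemma:window} finds two times at which their cross-sections are much smaller than their area in between, and we take a union bound over these cross-sections only.

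Section \ref{section:rank} proves Theorem \ref{thm:main} and Theorem \ref{thm:one}. Here we follow the scheme used for independent entries by Maples \cite{M} and by Koenig and Nguyen \cite{KN}: normal vectors are shown to have no structure, and the rank is then compared with that of the uniform model as the columns are exposed. In our setting an erasure brings two dependent columns at once, about which a first moment says too little. Proposition \ref{prop:evolution} recovers the missing information by running the exposure process in both directions.

Theorem \ref{thm:lower} is proved in Section \ref{section:lower}.

\subsection{Notation}
Constants $C,c>0$ and implied constants may change from line to line. They depend only on $D$, $\al$ and the constant $\kappa$ of Definition \ref{def:adm}. We may assume that $N$ is large. We put
$$p=\frac n{2N}\in\Big[\frac\al2,\frac{1-\al}2\Big],\qquad\delta_m=2m-n.$$
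For a function $\phi$ on $\Lambda$ we write $\phi(B)=\sum_{x\in B}\phi_x$. A subset of $\Lambda$ is \emph{proper} if it is neither empty nor all of $\Lambda$.

The \emph{kernel} and the space of \emph{normal vectors} of $E$ are
$$\CK(E)=\CS^\perp\cap V_E,\qquad\CW(E)=\CS\cap V_{\Lambda\setminus E}.$$
Their dimensions are the right and left nullities of $M(E)$, so
\begin{equation}\label{eqn:dual}
|\CK(E)|=2^{2|E|-n}|\CW(E)|.
\end{equation}
We will twice use the following consequence of the Doob martingale. If a function of a uniform $m$-element set changes by $O(1)$ when one element is exchanged, then its variance is $O(m)$.

\section{The expected size of the kernel: proof of Theorem \ref{thm:coding}}\label{section:first}

\subsection{Averaging over the gates}
Define a Markov chain $B_0,\dots,B_d$ of subsets of $\Lambda$ as follows. The set $B_0$ contains $K$, and contains each other site independently with probability $1/3$. A gate of layer $t$ is \emph{active} if exactly one of its two sites lies in $B_{t-1}$. Independently for each active gate, both sites belong to $B_t$ with probability $1/5$, and neither does with probability $4/5$. The other sites do not change.

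If $x\in B_{t-1}$ and $y\notin B_{t-1}$ are the sites of an active gate, then for any real function $\phi$,
\begin{equation}\label{eqn:gate}
\E\big[4^{\phi(B_t\cap\{x,y\})}\,\big|\,B_{t-1}\big]=\frac{4+4^{\phi_x+\phi_y}}5.
\end{equation}
Taking $\phi=1$ shows that $4^{|B_t|}$ is a martingale. Taking $\phi=p$ shows that if $Y_t$ counts the active gates in the first $t$ layers, then
\begin{equation}\label{eqn:mart}
4^{p|B_t|}\theta^{-Y_t}\text{ is a martingale, where }\theta=\frac{4^{1-p}+4^p}5\le1-c.
\end{equation}
By Condition \ref{cond:K} we also have
\begin{equation}\label{eqn:start}
\E\,4^{|S\cap B_0|}=2^{|S|+|S\cap K|}\le4^{(1-p)|S|+|\partial S|/\al}.
\end{equation}
In particular $\E\,4^{|B_d|}=4^N2^{-n}$, and so $\P(B_d=\Lambda)\le2^{-n}$.

\begin{lemma}\label{lemma:average}
Let $f(v)=\prod_xf_x(v_x)$, where $f_x\ge0$, $f_x(0)=1$ and $\sum_{u\in\F_2^2}f_x(u)=4^{\beta_x}$. Then
$$\E_U\sum_{v\in\CS^\perp}f(v)=\E\,4^{\beta(B_d)}.$$
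\end{lemma}

\begin{proof}
The law of $U$ does not change if we first apply independent uniform elements of $\Sp_2(\F_2)$ at all sites. These average the indicator of a line in $\F_2^2$ to $\frac23 1_{\{0\}}+\frac13 1_{\F_2^2}$, and hence the indicator of $\CS_0^\perp$ to $\E1_{V_{B_0}}$. A gate with both or neither of its sites in $B$ preserves $V_B$. Since $\Sp_4(\F_2)$ is transitive on the $15$ nonzero vectors, a gate on $\{x,y\}$ averages $1_{V_{\{x\}}}$ to $\frac45 1_{\{0\}}+\frac15 1_{V_{\{x,y\}}}$. By induction on the layers, $\E1_{\CS^\perp}=\E1_{V_{B_d}}$. Finally $\sum_{v\in V_B}f(v)=4^{\beta(B)}$.
\end{proof}

The outcomes $B_d=\emptyset$ and $B_d=\Lambda$ give the main terms. For a fixed $\beta$ the remainder is
$$\CR(\beta)=\E\big[4^{\beta(B_d)};\,B_d\text{ is proper}\big],$$
and Lemma \ref{lemma:average} gives
\begin{equation}\label{eqn:upper}
\E_U\sum_{v\in\CS^\perp\setminus\{0\}}f(v)\le2^{-n}4^{\beta(\Lambda)}+\CR(\beta).
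\end{equation}

\begin{definition}\label{def:adm}
A random function $\beta:\Lambda\to[0,\infty)$ is \emph{admissible} with constant $\kappa>0$ if
\begin{enumerate}
\item[(a)] $\E\,4^{\beta(B)}\le4^{|B|}$ for every $B\subset\Lambda$;
\item[(b)] $\P(|\sum_xa_x\beta_x|>\lambda)\le4\exp(-\kappa\lambda^2/\|a\|_2^2)$ whenever $\lambda>0$ and $\sum_xa_x=0$.
\end{enumerate}
\end{definition}

The indicator of $E_m$ is admissible with $\kappa=1/2$. Indeed its coordinates are negatively associated, so Hoeffding's inequality applies to the positive and negative parts of $a$ separately \cite{DR}. The function $\beta_x=\log_4(1/\mu(e_x))$ is admissible with $\kappa=\kappa(\mu)$, because its coordinates are bounded and iid, and $\E[1/\mu(e_x)]\le4$.

The rest of this section is mostly devoted to the following estimate.

\begin{proposition}\label{prop:remainder}
Let $\beta$ be admissible and $d\ge C\log N$. Then
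$$\CR(\beta)\le e^{-cd}\big(1+2^{-n}4^{\beta(\Lambda)}\big),$$
except with probability $O(e^{-cd})$ if $D\ge2$, and $O(e^{-cd}+e^{-cd^2/N})$ if $D=1$.
\end{proposition}

\subsection{Two estimates in terms of the boundary}
The first says that $4^{|S\cap B_t|}$ is a supermartingale up to a boundary factor which does not grow with time.

\begin{lemma}\label{lemma:smooth}
For every proper $S$ and all $s\le t$,
$$\E\big[4^{|S\cap B_t|}\,\big|\,B_s\big]\le4^{|S\cap B_s|+C|\partial S|}.$$
\end{lemma}

\begin{proof}
Let $\rho_x=4^{\dist(x,\Lambda\setminus S)-1/2}$ for $x\in S$, and $\rho_x=4^{1/2-\dist(x,S)}$ for $x\notin S$. Define $\phi$ by $4^{\phi_x}=(1+4\rho_x)/(1+\rho_x)$. For adjacent $x,y$ we have $\rho_y\le4\rho_x$, and hence
$$4^{\phi_y}\le\frac{1+16\rho_x}{1+4\rho_x}=5-4^{1-\phi_x}.$$
So the right side of \eqref{eqn:gate} is at most $4^{\phi_x}$, and $4^{\phi(B_t)}$ is a supermartingale. At a site whose distance from the other side of $\partial S$ is $j$, we have $|\phi_x-1_S(x)|=O(4^{-j})$. There are $O(j^D|\partial S|)$ such sites. Therefore $\big|\phi(B)-|S\cap B|\big|\le C|\partial S|$ for every $B$, and the lemma follows.
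\end{proof}

The second estimate is the only place where $D=1$ differs from $D\ge2$. Solving a Poisson equation is a familiar device in random matching problems \cite{AST,CLPS}. For uniform points in the plane a sharper bound is due to Leighton and Shor \cite{LS}, but we will not need it.

\begin{lemma}\label{lemma:disc}
Let $\beta$ be admissible and $h=\beta-\beta(\Lambda)/N$. The probability that $|h(S)|>\lambda|\partial S|$ for some $S\subset\Lambda$ is $O(Ne^{-c\lambda^2/\log N})$ if $D\ge2$, and $O(e^{-c\lambda^2/N})$ if $D=1$.
\end{lemma}

\begin{proof}
Let $D\ge2$, let $\mathcal L$ be the graph Laplacian of $\Lambda$, and solve $\mathcal Lu=h$. Then $h(S)$ is the sum of $u_x-u_y$ over the edges with $x\in S$ and $y\notin S$. For each edge, $u_x-u_y=\sum_wa_w\beta_w$, where $a$ is the solution of $\mathcal La=1_{\{x\}}-1_{\{y\}}$ with sum zero. The eigenvalues of $\mathcal L$ are
$$\nu(\omega)=\sum_{j=1}^D|1-e^{2\pi i\omega_j/L}|^2\ge16|\omega|^2/L^2,\qquad\omega\in\Z^D\cap(-L/2,L/2]^D.$$
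By Parseval's identity, $\|a\|_2^2\le N^{-1}\sum_{\omega\ne0}1/\nu(\omega)=O(\log N)$. Now apply (b) to each of the $DN$ edges.

If $D=1$, then $|h(S)|\le|\partial S|\max_i|h(\{1,\dots,i\})|$. Let $J=\lceil\log_2N\rceil$. An initial segment is a disjoint union of dyadic intervals of distinct lengths $2^{J-j}$, $j\ge0$. Since $\sum_{j\ge0}2^{-j/4}<7$, it is enough that $|h(I)|\le\lambda2^{-j/4}/7$ for every dyadic interval $I$ of length $2^{J-j}$. By (b) this fails with probability at most $\sum_j2^{j+2}\exp(-c2^{j/2}\lambda^2/N)$. This gives the claim for $\lambda^2\ge N$, and otherwise the claim is trivial.
\end{proof}

\subsection{The surviving walls}
A \emph{trajectory} is a sequence $\BS=(S_t,\dots,S_d)$ of sets such that each step has positive probability for the chain. Let $\pi(\BS)$ be the product of these probabilities.

Fix a trajectory $(B_0,\dots,B_d)$ with $B_d$ proper, and a time $t$. Consider the graph on $\Lambda\times\{t,\dots,d\}$ with \emph{horizontal} edges $\{(x,s),(y,s)\}$ for adjacent $x,y$, and \emph{vertical} edges $\{(x,s-1),(x,s)\}$. A \emph{face} is a square $\{x,y\}\times\{s-1,s\}$ with $x,y$ adjacent. Each gate of the layers $t+1,\dots,d$ occupies a face.

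Color the vertex $(x,s)$ by $1_{B_s}(x)\in\F_2$, and call an edge a \emph{wall} if its ends have different colors. Two walls are adjacent if they lie in a common face. Let $\Gamma_t$ be the union of those components of walls which contain a horizontal wall at time $d$.

\begin{lemma}\label{lemma:skeleton}
There is a trajectory $(S_t,\dots,S_d)$ of proper sets, with $S_d=B_d$, whose set of walls is $\Gamma_t$. On every face its coloring is either constant or equal to that of $(B_t,\dots,B_d)$.
\end{lemma}

We call this trajectory the \emph{skeleton from time $t$}.

\begin{proof}
Let $\chi(x,s)$ be the parity of the number of vertical walls outside $\Gamma_t$ at the site $x$ between the times $s$ and $d$. We claim that $\chi$ changes across an edge exactly when the edge is a wall outside $\Gamma_t$. This is clear for vertical edges, and for horizontal edges at time $d$. A face contains an even number of walls, all in one component, so it contains an even number of walls outside $\Gamma_t$. Hence the claim for three sides of a face gives it for the fourth, and it follows by downward induction on time.

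So $\chi$ is constant on every face that contains an edge of $\Gamma_t$. Following a chain of such faces to time $d$, we see that the constant is zero. Add $\chi$ to the coloring. The walls of the new coloring are the edges of $\Gamma_t$. It is unchanged on the faces that contain such an edge, and constant on all other faces. In either case the face of a gate shows an allowed transition, so we obtain a trajectory. Its sets are proper because $\emptyset$ and $\Lambda$ are absorbing.
\end{proof}

The next lemma sums over all the walls that were removed. It is essential that the loss involves only the boundary of $S_t$, and not its volume.

\begin{lemma}\label{lemma:weight}
For every trajectory $\BS=(S_t,\dots,S_d)$ of proper sets,
$$\P(\text{the skeleton from time $t$ is $\BS$})\le\pi(\BS)\,4^{-p|S_t|+C|\partial S_t|}.$$
\end{lemma}

\begin{proof}
For $t<s\le d$, let $\CE_s$ be the event that the chain agrees with $\BS$ on the face of every gate of layer $s$ that is active for $\BS$. Then
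$$\E\big[4^{-|S_s\setminus B_s|};\,\CE_s\,\big|\,B_0,\dots,B_{s-1}\big]\le\P(B_s=S_s\mid B_{s-1}=S_{s-1})\,4^{-|S_{s-1}\setminus B_{s-1}|}.$$
To see this, factor both sides over the gates of layer $s$. A gate whose sites lie outside $S_{s-1}$ contributes $1$ to both sides. A gate $\{x,y\}\subset S_{s-1}$ contributes $4^{|B_{s-1}\cap\{x,y\}|-2}$ to both sides, by \eqref{eqn:gate} with $\phi=1$. A gate that is active for $\BS$ contributes zero to the left side unless $B_{s-1}$ and $S_{s-1}$ agree on it, and in that case it contributes its transition probability to both sides.

If the skeleton is $\BS$, then all the $\CE_s$ hold and $B_d=S_d$. Iterating the inequality, the probability of this is at most
$$\pi(\BS)\,\E\,4^{-|S_t\setminus B_t|}=\pi(\BS)\,4^{-|S_t|}\,\E\,4^{|S_t\cap B_t|}.$$
We conclude by Lemma \ref{lemma:smooth} and \eqref{eqn:start}.
\end{proof}

We now choose the time $t$.

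\begin{lemma}[Counting lemma]\label{lemma:window}
Fix $0<\eps\le1/8$, and let $d\ge\eps^{-2}\log N$. There are families $\CF_g$ of triples of subsets of $\Lambda$, indexed by the integers $g\ge d/2$, with the following properties.
\begin{enumerate}
\item We have $\log|\CF_g|\le C\eps\log(1/\eps)\,g$, where $C$ does not depend on $\eps$.
\item Every $(S,S',S'')\in\CF_g$ satisfies $|\partial S|+|\partial S''|\le\eps g$, $|\partial S'|\le2g/d$ and $|S'\triangle S''|\le g$.
\item For every trajectory $(B_0,\dots,B_d)$ with $B_d$ proper, there are $t\le d/4$, $g\ge d/2$ and $(S,S',S'')\in\CF_g$ such that the skeleton from time $t$ has $S_t=S$, has $S_{d-t}=S''$, and has at least $g/(9D^2)$ active gates in the layers $t+1,\dots,d-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a trajectory with $B_d$ proper. For $t<d/2$, let $G_t$ be the part of $\Gamma_t$ between the times $t$ and $d-t$, and let $g_t=|G_t|$.

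We first check that every component of $G_t$ contains a horizontal wall at each time from $t$ to $d-t$. It contains one at time $d-t$, since it is joined in $\Gamma_t$ to time $d$. Given a horizontal wall at a time $s>t$, the face below it contains another wall. Either that wall is horizontal at time $s-1$, or it is vertical. In the second case it belongs to an active gate, whose face contains a horizontal wall at time $s-1$. In particular $g_t\ge d-2t+1$.

\emph{Choice of the triple.} We have $G_{t+1}\subset G_t$. If $g_{t+1}<(1-\eps)g_t$ for all $t\le d/4$, then $g_0\ge e^{\eps d/4}d/4\ge N^2d/4$. This is impossible, as the graph has at most $(D+1)N(d+1)$ edges. So there is $t\le d/4$ with $g_t-g_{t+1}\le\eps g_t$. Put $g=g_t\ge d/2$, take the skeleton from time $t$, and let $S=S_t$ and $S''=S_{d-t}$. The horizontal edges of $G_t$ at the times $t$ and $d-t$ do not lie in $G_{t+1}$, so $|\partial S|+|\partial S''|\le\eps g$.

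Let $S'$ be one of $S_t,\dots,S_{d-t}$ with smallest boundary. Then $|\partial S'|\le2g/d$. Each site of $S'\triangle S''$ carries a vertical edge of $G_t$, so $|S'\triangle S''|\le g$. Let $\CF_g$ consist of all the triples obtained in this way with the given value of $g$. This proves (2).

\emph{The number of active gates.} The number $Y$ of active gates of the skeleton in the layers $t+1,\dots,d-t$ equals the number of vertical edges of $G_t$. Consider a horizontal edge of $G_t$ over $\{x,y\}$ at time $s$. One of these layers, say $s'$ with $|s-s'|\le2D$, has a gate on $\{x,y\}$. The two sites have the same color in the skeleton at time $s'$, so $G_t$ has a vertical edge at $x$ or $y$ between the times $s$ and $s'$. A vertical edge arises in this way from at most $2D\cdot4D$ horizontal edges. Hence $g\le9D^2Y$, which proves (3).

\emph{The number of triples.} A set is determined by its boundary up to complementation. So there are at most $2(DN+1)^{2g/d}\le e^{C\eps^2g}$ choices for $S'$.

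Give each edge a base site, namely $x$ for a vertical edge at $x$ and for a horizontal edge over $\{x,x+e_i\}$. Adjacent walls have base sites at distance at most one. The set $G_t$ has at most $2g/d$ components. Walk around a spanning tree of each of them, which takes at most $2g$ steps in all. List the $b\le\eps g$ horizontal edges at the times $t$ and $d-t$ in the order of their first visit. This list gives $\partial S$ and $\partial S''$, and it is determined by the following data.
\begin{itemize}
\item For each entry: its direction, which of the two times it has, and whether it is the first in its component. There are at most $(4D)^b$ choices.
\item The base site of the first entry of each component. There are at most $N^{2g/d}\le e^{2\eps^2g}$ choices.
\item The displacements between consecutive base sites within the components. They are described by $Db$ integers whose absolute values sum to at most $2g$, so there are at most $2^{Db}\binom{2g+Db}{Db}$ choices.
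\end{itemize}
Multiplying these bounds and summing over $b\le\eps g$ proves (1).
\end{proof}

\subsection{Summing over the skeletons}

\begin{proof}(of Proposition \ref{prop:remainder})
Choose a constant $\gamma>0$ with $\theta^{1/(9D^2)}\le4^{-4\gamma}$. Let $\eps$ be a small constant, to be chosen in terms of $\gamma,\kappa,D,\al$, and let $d\ge\eps^{-2}\log N$.

Fix $t\le d/4$ and $(S,S',S'')\in\CF_g$. By \eqref{eqn:mart}, the probability that the chain goes from $S$ at time $t$ to $S''$ at time $d-t$, with at least $g/(9D^2)$ active gates, is at most $4^{-4\gamma g+p|S|-p|S''|}$. For the remaining layers we use $\beta\ge0$ to write
$$\E\big[4^{\beta(B_d)}\,\big|\,B_{d-t}=S''\big]\le4^{\beta(S'')}J_t(S''),\qquad J_t(S''):=\E\big[4^{\beta(B_d\setminus S'')}\,\big|\,B_{d-t}=S''\big],$$
where $\beta$ is held fixed. Lemma \ref{lemma:weight} and Lemma \ref{lemma:window} now give
\begin{equation}\label{eqn:sum}
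\CR(\beta)\le\sum_{t\le d/4}\ \sum_{g\ge d/2}\ \sum_{(S,S',S'')\in\CF_g}4^{-4\gamma g+C\eps g}\,4^{\beta(S'')-p|S''|}\,J_t(S'').
\end{equation}
By (a), and by Lemma \ref{lemma:smooth} for the complement of $S''$,
\begin{equation}\label{eqn:J}
\E_\beta J_t(S'')\le4^{C|\partial S''|}\le4^{C\eps g}.
\end{equation}
Take $\eps$ so small that the two exponents $C\eps g$ above add up to at most $\gamma g$, and that $\log|\CF_g|\le\min(\gamma,\kappa\gamma^2/8)\,g$.

Let $h=\beta-\beta(\Lambda)/N$, and let $\CE$ be the event that $h(S'')\le\gamma g$ for all $g\ge d/2$ and all $(S,S',S'')\in\CF_g$. By Lemma \ref{lemma:disc} with $\lambda=\gamma d/4$, we have $h(S')\le\gamma g/2$ for all these triples, except with a probability of the size allowed in the proposition. Next, $h(S'')-h(S')=\sum_xa_x\beta_x$, where $a$ is $1_{S''}-1_{S'}$ minus its mean, so that $\|a\|_2^2\le g$. By (b), the probability that this difference exceeds $\gamma g/2$ for some triple is at most
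$$\sum_{g\ge d/2}4|\CF_g|e^{-\kappa\gamma^2g/4}=O(e^{-cd}).$$
So the failure probability of $\CE$ is also of the allowed size.

On $\CE$ we have $\beta(S'')-p|S''|\le\gamma g+\max(0,\beta(\Lambda)-n/2)$. By \eqref{eqn:sum} and \eqref{eqn:J},
$$\E_\beta\Big[\frac{\CR(\beta)}{1+2^{-n}4^{\beta(\Lambda)}};\,\CE\Big]\le d\sum_{g\ge d/2}4^{-\gamma g}=O(d\,2^{-\gamma d}).$$
Markov's inequality completes the proof.
\end{proof}

\begin{proof}(of Theorem \ref{thm:coding})
For (1) we may assume that $2m\le n$. We have $1-\Rec(E)\le1-1/|\CK(E)|\le(|\CK(E)|-1)/2$. Apply \eqref{eqn:upper} with $f=1_{V_{E_m}}$ and $\beta=1_{E_m}$. By Proposition \ref{prop:remainder}, $\E_U(|\CK(E_m)|-1)\le2^{2m-n}+2e^{-cd}$, except with probability $O(e^{-cd})$ over $E_m$.

For (2), fix $e$ and let $f(v)=\mu(e+v)/\mu(e)$, so that $4^{\beta_x}=1/\mu(e_x)$. If the decoder fails, then $f(v)\ge1$ for some nonzero $v\in\CS^\perp$. By \eqref{eqn:upper} and Proposition \ref{prop:remainder}, outside a set of errors of probability $O(e^{-cd})$, this has probability at most $\min(1,2^{-n}/\mu(e))+2e^{-cd}$ over $U$.
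\end{proof}

\section{The rank distribution: proof of Theorem \ref{thm:main} and Theorem \ref{thm:one}}\label{section:rank}
Theorem \ref{thm:one} is trivial for $d\le\sqrt N$, so we assume $d\ge C\log N$ in every dimension. Let $\eta=1/N$ if $D\ge2$, and $\eta=1/N+e^{-cd^2/N}$ if $D=1$. For $C$ large, the exceptional probability in Proposition \ref{prop:remainder} is $O(\eta)$.

\subsection{Normal vectors have no structure}
For $w,w'\in\CW(E)$, let $z(w)$ be the proportion of the sites of $\Lambda\setminus E$ at which $w$ vanishes, and let $z(w,w')$ be the proportion at which both vanish. For $v\in\CK(E)$, let $z(v)$ be the proportion of the sites of $E$ at which $v$ vanishes.

\begin{definition}
The set $E$ is \emph{$\eps$-regular} if
\begin{enumerate}
\item[(i)] $|z(w)-1/4|\le\eps$ for every nonzero $w$ in $\CW(E)$ or in $\CK(E)$;
\item[(ii)] $z(w,w')\le1/4-10^{-6}$ for all linearly independent $w,w'\in\CW(E)$.
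\end{enumerate}
\end{definition}

For uniform vectors $z(w,w')$ would be close to $1/16$, so (ii) asks very little. Its role is to exclude examples such as $\F_4$-linear codes, whose syndrome matrices always have even rank.

\begin{proposition}\label{prop:regular}
If $|\delta_m|\le\frac1{10}\log_2N$, then $E_m$ is $N^{-1/4}$-regular with probability $1-O(N^{-1/4}+\eta)$ over $U$ and $E_m$.
\end{proposition}

We first make \eqref{eqn:upper} two-sided. In this range of $m$ we have $cN\le m\le N/2$.

\begin{lemma}\label{lemma:moment}
Let $|\delta_m|\le\frac1{10}\log_2N$. With probability $1-O(\eta)$ over $E_m$, every set $F$ with $|F\triangle E_m|\le2$ satisfies
$$\E_U(|\CK(F)|-1)=2^{2|F|-n}+O(N^{-1}),\qquad\E_U(|\CW(F)|-1)=2^{n-2|F|}+O(N^{-0.9}).$$
\end{lemma}

\begin{proof}
We have $\CR(1_F)\le16\,\CR(1_{E_m})$. So by Proposition \ref{prop:remainder} we may assume that $\CR(1_F)\le1/N$ for all these $F$. Let $P_0=\P(B_d=\emptyset)$ and $P_1=\P(B_d=\Lambda)\le2^{-n}$. By Lemma \ref{lemma:average},
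$$\E_U|\CK(F)|=P_0+4^{|F|}P_1+\CR(1_F).$$
The probability that $B_d$ is proper is at most $\CR(1_F)$, so $P_0=1-O(1/N)$. Moreover
$$2^{2|F|-n}=\E\,4^{|F|+|B_d|-N}=4^{|F|-N}P_0+4^{|F|}P_1+O(\CR(1_F)),$$
because $|F|+|B_d|-N\le|F\cap B_d|$. This proves the first formula, and the second follows from \eqref{eqn:dual}.
\end{proof}

\begin{proof}(of Proposition \ref{prop:regular})
Fix $E=E_m$ as in Lemma \ref{lemma:moment}, and let $j\in\{0,1,2\}$. Add $j$ distinct random sites to $E$. A vector $w\in\CW(E)$ remains a normal vector with probability $z(w)^j+O(1/N)$. Therefore
$$\E_U\sum_{w\in\CW(E)\setminus\{0\}}z(w)^j=4^{-j}2^{-\delta_m}+O(N^{-0.9}).$$
Combining the three values of $j$ gives
$$\E_U\sum_{w\in\CW(E)\setminus\{0\}}(z(w)-1/4)^2=O(N^{-0.9}).$$
Removing sites instead of adding them gives the same bound for $\CK(E)$. By Markov's inequality, with probability $1-O(N^{-0.4})$ condition (i) holds with $\eps=N^{-1/4}$, and also $|\CW(E)|\le N$.

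For (ii), call a gate of the last layer \emph{free} if both of its sites lie outside $E$. The number of sites outside $E$ whose last gate is not free has mean $(N-m)m/(N-1)\le0.51(N-m)$ and variance $O(N)$. With probability $1-O(1/N)$ it is at most $0.6(N-m)$. In that case (i) implies that every nonzero normal vector is nonzero on at least $N/50$ free gates.

Write $U=GU'$, where $G$ is the product of the free gates, and condition on $E$ and $U'$. Then $\CW(E)=G\CW'$, where $\CW'=U'\CS_0\cap V_{\Lambda\setminus E}$ is fixed. The size of $\CW(E)$ does not depend on $G$, and neither does the set of free gates on which $Gu$ is nonzero, for $u\in\CW'$. We may thus assume that $|\CW'|\le N$, and that each nonzero $u\in\CW'$ is nonzero on at least $N/50$ free gates.

Take linearly independent $u,u'\in\CW'$, and put $w=Gu$ and $w'=Gu'$. Let $\{x,y\}$ be a free gate on which $u$ is nonzero. At least one of the $720$ values of this gate makes $w_x,w'_x$ span exactly a line. This is clear if the restrictions of $u,u'$ to the gate are dependent. If they are independent, then by Witt's theorem they can be sent to $(Z_y,X_x)$ or to $(Z_y,X_x+X_y)$. The gates are independent, so by the Chernoff bound and a union bound, with probability $1-N^2e^{-cN}$ every such pair $w,w'$ spans a line at $10^{-5}N$ sites or more.

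Exactly one of $w,w',w+w'$ vanishes at such a site. Hence
$$3z(w,w')+10^{-5}\le z(w)+z(w')+z(w+w'),$$
which together with (i) gives (ii).
\end{proof}

\subsection{Rank evolution under exposure in both directions}
From now on the circuit is fixed, and only the erasures are random.

\begin{proposition}\label{prop:evolution}
Let $1/N\le\eps<1$. Suppose that $E_m$ is $\eps$-regular with probability at least $1-\eps$ whenever $|\delta_m|\le\frac1{10}\log_2(1/\eps)$. Then for all $m$,
$$\|Q(M(E_m))-Q(M_{\un,n,2m})\|_{TV}=O(\eps^{1/20}).$$
\end{proposition}

We may assume that $\eps$ is small. Put $r=\lfloor\frac1{20}\log_2(1/\eps)\rfloor\ge10$ and $T=\eps^{-1/3}$. Order the sites uniformly at random as $x_1,\dots,x_N$, and let
$$E_m=\{x_1,\dots,x_m\},\qquad\xi_m=|\CW(E_m)|.$$
Then $\xi_{m+1}/\xi_m\in\{1,1/2,1/4\}$ and $|\CK(E_m)|=2^{\delta_m}\xi_m$.

Given $E_m$, the site $x_{m+1}$ is uniform outside $E_m$. So if $E_m$ is $\eps$-regular, (i) gives
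\begin{equation}\label{eqn:forward}
\E[\xi_{m+1}-1\mid E_m]=\tfrac14(\xi_m-1)+O(\eps\xi_m).
\end{equation}
Given $E_{m+1}$, the same site is uniform in $E_{m+1}$, and $\CK(E_m)$ consists of the vectors of $\CK(E_{m+1})$ that vanish there. So if $E_{m+1}$ is $\eps$-regular, the analogous formula holds for the kernels, with time reversed. After division by $2^{\delta_m}$ it reads
\begin{equation}\label{eqn:backward}
\E[\xi_m-\xi_{m+1}\mid E_{m+1}]=\tfrac34\,2^{-\delta_m}+O(\eps\xi_{m+1}).
\end{equation}
The next two lemmas are under the hypothesis of Proposition \ref{prop:evolution}.

\begin{lemma}\label{lemma:tail}
If $|\delta_m|\le r+1$, then $\P(\xi_m\ge T)=O(\eps)$ and $\P(\CK(E_m)\ne0)=O(2^{\delta_m}+\eps)$.
\end{lemma}

\begin{proof}
Let $m-3\le i<m$, and let $\CD_i$ be the event that $\CK(E_{i+1})\ne\CK(E_i)$, or equivalently that $\xi_{i+1}/\xi_i\ge1/2$. If $E_i$ is regular, then by \eqref{eqn:forward},
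$$\P(\CD_i\mid E_i)\le4\,\E[\xi_{i+1}/\xi_i-1/4\mid E_i]\le3/\xi_i+O(\eps).$$
If $E_{i+1}$ is regular and has a nonzero kernel, then $\P(\CD_i\mid E_{i+1})\ge3/4-\eps\ge1/2$. As $\xi_i\ge\xi_{i+1}$, for every $s>0$ we obtain
$$\P(\xi_{i+1}\ge s,\ \CK(E_{i+1})\ne0)\le2\,\P(\CD_i,\ \xi_i\ge s)+\eps\le\frac6s\,\P(\xi_i\ge s)+O(\eps).$$
For $s=T$ the condition on the kernel is automatic, because $2^{\delta_{i+1}}T>1$. Three applications give $\P(\xi_m\ge T)\le(6/T)^3+O(\eps)=O(\eps)$. For $i=m-1$ and $s=2^{-\delta_m}$ the condition $\xi_m\ge s$ is automatic, and this gives the second bound.
\end{proof}

We can now show that pairs of normal vectors also behave like uniform ones. Below, $\sum_{w,w'}$ runs over the ordered pairs of linearly independent vectors in $\CW(E_m)$. Let
$$\Delta_m=\xi_m^{-2}\sum_{w,w'}|z(w,w')-1/16|\le1.$$

\begin{lemma}\label{lemma:pairs}
If $|\delta_m|\le r+1$, then $\E\Delta_m=O(\eps^{1/6})$.
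\end{lemma}

\begin{proof}
For $j=0,1,2$ we evaluate
$$I_j=\E\big[(\xi_{m+j+1}-1)(\xi_{m+j}-\xi_{m+j+1});\ \xi_m<T\big]$$
in two ways. We have $\xi_m/64\le\xi_{m+3}\le\xi_m$. So by Lemma \ref{lemma:tail}, the restriction $\xi_m<T$ can be replaced by $\xi_{m+i}<T$, for any $0\le i\le3$, at a cost of $O(T^2\eps)$. The event that one of $E_m,\dots,E_{m+3}$ is not regular contributes at most the same amount.

Condition on $E_{m+j+1}$ and use \eqref{eqn:backward}, and then use \eqref{eqn:forward} $j+1$ times. Since $2^{|\delta_m|}\le T$, we get
\begin{align*}
I_j&=\tfrac34\,2^{-\delta_m-2j}\,\E[\xi_{m+j+1}-1;\ \xi_m<T]+O(T^2\eps)\\
&=16^{-j}\cdot\tfrac3{16}\,2^{-\delta_m}\,\E[\xi_m-1;\ \xi_m<T]+O(T^2\eps).
\end{align*}
It follows that $I_2-I_1/8+I_0/256=O(T^2\eps)=O(\eps^{1/3})$.

On the other hand, the product in $I_j$ counts the pairs $w,w'$ such that both vectors vanish at $x_{m+1},\dots,x_{m+j}$, and $w$ vanishes at $x_{m+j+1}$ while $w'$ does not. Conditioning on $E_m$, we get
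$$I_j=\E\Big[\sum_{w,w'}\big(z(w)-z(w,w')\big)z(w,w')^j;\ \xi_m<T\Big]+O(T^2/N).$$
Hence
$$\E\Big[\sum_{w,w'}\big(z(w)-z(w,w')\big)\big(z(w,w')-1/16\big)^2;\ \xi_m<T\Big]=O(\eps^{1/3}).$$
Every term is non-negative. When $E_m$ is regular, its first factor is at least $10^{-6}-\eps$, by (i) and (ii). Also $\Delta_m^2\le\sum_{w,w'}(z(w,w')-1/16)^2$ by the Cauchy--Schwarz inequality. The events that $E_m$ is not regular or that $\xi_m\ge T$ have probability $O(\eps)$, so $\E\Delta_m^2=O(\eps^{1/3})$.
\end{proof}

\begin{proof}(of Proposition \ref{prop:evolution})
Counting the independent pairs that survive one step, we have
\begin{equation}\label{eqn:second}
\E[(\xi_{m+1}-1)(\xi_{m+1}-2)\mid E_m]=\sum_{w,w'}z(w,w')=\tfrac1{16}(\xi_m-1)(\xi_m-2)+O(\Delta_m\xi_m^2).
\end{equation}
In the uniform model, with two columns added at each step, the size of the left kernel is a Markov chain. It satisfies \eqref{eqn:forward} and \eqref{eqn:second} with no error terms. These two equations give the first two conditional moments of $\xi_{m+1}/\xi_m$, and a law on the three points $1,1/2,1/4$ is a fixed affine function of its first two moments. So when $E_m$ is regular, the conditional law of $\xi_{m+1}$ is within $O(\eps+\Delta_m)$ of the transition law of the uniform model. By Lemma \ref{lemma:pairs}, a step with $|\delta_m|\le r+1$ therefore increases the total variation distance between the two models by $O(\eps^{1/6})$.

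Choose $m_0$ and $m_1$ with $\delta_{m_0}\in\{-r-1,-r\}$ and $\delta_{m_1}\in\{r,r+1\}$. At $m_0$ both models have $Q=0$ with probability $1-O(2^{-r})$, by Lemma \ref{lemma:tail} and a union bound respectively. By monotonicity the same holds for $m\le m_0$. For $m_0\le m\le m_1$ the distance is thus $O(2^{-r}+r\eps^{1/6})=O(\eps^{1/20})$. At $m_1$ the uniform matrix has rank $n$ with probability at least $1-2^{-r}$. Hence $M(E_{m_1})$ has rank $n$ with probability $1-O(\eps^{1/20})$, and both statements persist for $m\ge m_1$.
\end{proof}

\begin{proof}(of Theorem \ref{thm:main}, Corollary \ref{cor:rec} and Theorem \ref{thm:one})
Let $\eps=(N^{-1/4}+\eta)^{1/2}\ge N^{-1/4}$, which we may assume to be small. Fix $m$ with $|\delta_m|\le\frac1{10}\log_2(1/\eps)$. By Proposition \ref{prop:regular} and Markov's inequality, the circuits for which $E_m$ fails to be $\eps$-regular with probability more than $\eps$ have total probability $O(\eps)$. So the hypothesis of Proposition \ref{prop:evolution} holds with probability $1-O(\eps\log(1/\eps))$. This proves the statements about the rank.

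Fix such a circuit. If $m\le N/2$, then $\CS\cap V_{E_m}=\CW(\Lambda\setminus E_m)$, and $\Lambda\setminus E_m$ is a uniform set of size $N-m$, where $\delta_{N-m}\ge k$. A uniform $n\times2(N-m)$ matrix has rank $n$ with probability at least $1-2^{-k}$. Therefore $\CS\cap V_{E_m}=0$ with probability $1-O(\eps^{1/20})$, and in that case $\Rec(E_m)=2^{-Q(M(E_m))}$. This gives the estimate of Corollary \ref{cor:rec} for $m\le N/2$. Both expectations in that estimate are non-increasing in $m$, and the one for the uniform model is at most $2^{-k}$ at $m=N/2$. So the estimate holds for larger $m$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{section:lower}
By monotonicity we may take $m=\lceil n/2-z\sqrt N\rceil$. Let $\ell(F)=-\log_2\Rec(F)$, which is non-decreasing in $F$. We show that $\ell(E_m)\to\infty$ in probability.

\subsection{Random circuits of small depth}
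Since $\Lambda$ is bipartite, $K$ contains a set $K'$ of at least $\al N/2$ pairwise non-adjacent sites. A random gate on $\{x,y\}$ sends a given nonzero vector supported at $x$ to a vector supported at $x$ with probability $3/15$. So for $x\in K'$, the image of $X_x$ is supported at $x$ after every layer with probability $5^{-d}\ge N^{-1/2}$. These events involve disjoint sets of gates, so they are independent of each other, and they are independent of $E_m$. Since $m\ge cN$, the number of $x\in K'\cap E_m$ for which the event occurs tends to infinity in probability. The corresponding vectors $UX_x$ lie in $\CK(E_m)$ and are linearly independent modulo $\CS$. This proves (1).

\subsection{Arbitrary circuits in dimension one}
Let $s(F)=\dim(\CS\cap V_F)$, and let $I$ be an interval of $b$ sites. The vector $UZ_x$ is supported within distance $d$ of $x$. So by Condition \ref{cond:K}, the restriction of $\CS$ to $I$ has dimension at most $2pb+O(d+1)$. For $F\subset I$, restricting further to $F$ lowers the dimension by at least $s(I\setminus F)$. Hence
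\begin{equation}\label{eqn:local}
\ell(F)=\dim\CK(F)-s(F)\ge2(|F|-pb)+s(I\setminus F)-s(F)-O(d+1).
\end{equation}

Fix $a\ge1$, and let $F$ be uniform among the subsets of $I$ of a given size between $pb+a\sqrt b$ and $b/2$. As $s$ is monotone, $\E s(I\setminus F)\ge\E s(F)$. So \eqref{eqn:local} gives $\E\ell(F)\ge2a\sqrt b-O(d+1)$. Adding a site changes $\ell$ by at most $2$, so $\ell(F)$ has variance $O(b)$. If $b\to\infty$ and $d=o(\sqrt b)$, Chebyshev's inequality gives
\begin{equation}\label{eqn:cheb}
\P\big(\ell(F)\ge a\sqrt b\big)\ge1-O(a^{-2}).
\end{equation}

Now fix $J$, and take disjoint intervals $I_1,\dots,I_J$ of $b=\lfloor N/J\rfloor$ sites each. Passing to a subsequence, we may assume that $p$ converges to some $p_0\in[\al/2,(1-\al)/2]$. By the central limit theorem for sampling without replacement, the variables $(|E_m\cap I_j|-pb)/\sqrt b$ converge jointly in law to
$$\sqrt{p_0(1-p_0)}\Big(\zeta_j-\frac1J\sum_{i=1}^J\zeta_i\Big)-\frac z{\sqrt J},$$
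where the $\zeta_j$ are independent standard Gaussians. Choose $J$ large in terms of $a$, $z$ and $\al$. Then for large $N$, with probability at least $1-1/a$, some interval satisfies $pb+a\sqrt b\le|E_m\cap I_j|\le b/2$.

Given all these sizes, the set $E_m\cap I_j$ for the first such $j$ is uniform among the subsets of $I_j$ of its size. By \eqref{eqn:cheb}, $\ell(E_m)\ge a\sqrt b$ with probability $1-O(1/a)$. Since $b\to\infty$ and $a$ was arbitrary, this proves (2). \qed

\end{document}
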